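\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cf}{cf}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\title{Excluded minors for determining the ends of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graph; end; direction; end space; metrisable; normal tree; dispersed set; rooted minor; colouring number}
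\subjclass[2020]{05C63, 05C83, 54A25, 54E35}

\begin{document}

\begin{abstract}
Kurkofka and Melcher characterised the ends, and the graphs, that are determined by countably many directional choices. We extend their duality theorems to every cardinal and then pass from finite separators to dispersed ones.

Our main result says that, for any infinite cardinal $\kappa$, the ends of a connected graph can be separated from each other by $\kappa$ dispersed sets if and only if the graph has no `crowded' minor of order greater than $\kappa$ that is rooted in its ends. In particular, an end space is metrisable if and only if every end-rooted minor of the graph has countable colouring number. The result holds for every closed set of ends. It includes Pitz's solution of Halin's normal spanning tree conjecture and its local version by Lorenz and Pitz, and it extends both to all cardinals.
\end{abstract}

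\maketitle

\section{Introduction}

\noindent An \emph{end} of a graph $G$, as introduced by Halin~\cite{Halin}, is a class of rays that no finite vertex set can tell apart. For each finite $X\subseteq V(G)$, an end $\omega$ selects the component $C(X,\omega)$ of $G-X$ in which its rays have tails. The map $X\mapsto C(X,\omega)$ is the \emph{direction} of~$\omega$. By a theorem of Diestel and K\"uhn~\cite{DK}, every compatible selection of components is the direction of a unique end, so we shall speak of ends throughout.

Kurkofka and Melcher~\cite{KM} asked how many of these selections are needed to identify an end. They call a pair $(X,C)$, where $X$ is finite and $C$ is a component of $G-X$, a \emph{directional choice}. It \emph{distinguishes} $\omega$ from $\eta$ if $C(X,\omega)=C\neq C(X,\eta)$. Let $\delta(\omega)$ be the least infinite cardinal $\kappa$ such that at most $\kappa$ directional choices distinguish $\omega$ from all other ends. Let $\delta(G)$ be the least infinite $\kappa$ such that at most $\kappa$ directional choices distinguish every two ends of~$G$. The four main theorems of~\cite{KM} say when these cardinals are countable:
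\begin{itemize}[label=\textbf{--}]
\item $\delta(\omega)=\aleph_0$ if and only if the initial segments of one ray in $\omega$ supply enough choices, and if and only if $\omega$ is not the centre of an uncountable sun;
\item for connected $G$, we have $\delta(G)=\aleph_0$ if and only if a countable normal tree contains a ray of every end, and if and only if $G$ has no uncountable star-decomposition of finite adhesion with an end in each leaf part.
\end{itemize}
A \emph{sun} with \emph{centre} $\omega$ consists of disjoint subgraphs $P_i$ and distinct ends $\eta_i\neq\omega$, its \emph{leaves}. Either every $P_i$ is a double ray with one tail in $\omega$ and one in~$\eta_i$, or every $P_i$ is a ray in $\eta_i$ whose first vertex dominates~$\omega$.

What happens beyond the countable? For a single end, suns give the exact value of $\delta(\omega)$, also at limit cardinals. Moreover, a largest sun comes with a decomposition that describes all neighbourhoods of~$\omega$.

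\begin{mainthm}\label{main:local}
Let $\omega$ be an end of a graph $G$ and let $\lambda$ be an uncountable cardinal. The following are equivalent:
\begin{enumerate}
\item $\delta(\omega)\geq\lambda$.
\item There is a sun of size $\lambda$ with centre $\omega$.
\end{enumerate}
If $\delta(\omega)=\lambda$, then $G$ has a star-decomposition of finite adhesion in whose central part only $\omega$ lives, and each of whose leaf parts holds exactly one leaf of such a sun. Deleting the ends of finitely many leaf parts from $\Omega(G)$, in all possible ways, gives a neighbourhood base at~$\omega$.
\end{mainthm}

The global problem is richer, because $\delta(G)$ can be large for two very different reasons. If $G$ consists of uncountably many rays glued together at their first vertex, then $\delta(G)$ is uncountable although one vertex separates all the ends. Now take instead the infinite binary tree, and add for each of its rooted rays $R$ a new ray whose first vertex is joined to all of~$R$. Here no countable collection of finite sets separates all the ends~\cite{KM}. Star-decompositions do not see the difference: both graphs have uncountable ones.

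To isolate the second phenomenon we count separators rather than choices, and we allow them to be infinite as long as every end still selects a component. A vertex set $U$ is \emph{dispersed} if for every end $\omega$ some $C(X,\omega)$ avoids~$U$. Then each end lives in a component of $G-U$, and $U$ \emph{separates} two ends if their components differ. How many dispersed sets are needed to separate all the ends of~$G$?

Our main result answers this in terms of excluded minors. A \emph{region} is a connected induced subgraph with finite neighbourhood. Given a set $\Psi$ of ends, a \emph{$\Psi$-region} is a region in which an end from $\Psi$ lives. A minor of $G$ is \emph{$\Psi$-rooted} if each of its branch sets includes a $\Psi$-region, and \emph{end-rooted} if it is $\Omega(G)$-rooted. For a regular uncountable cardinal $\mu$, a graph is \emph{$\mu$-crowded} if its vertex set can be identified with a subset of $\mu$ so that the vertices with infinitely many smaller neighbours form a stationary subset of~$\mu$. Such a graph has order $\mu$, and we also just call it \emph{crowded}. Examples are $K^\mu$ and $K_{\aleph_0,\mu}$. The notion merges the two kinds of obstruction to countable colouring number found by Bowler, Carmesin, Komj\'ath and Reiher~\cite{BCKR}.

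\begin{mainthm}\label{main:dispersed}
Let $G$ be a connected graph and let $\kappa$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item There are at most $\kappa$ dispersed sets such that any two ends of $G$ are separated by one of them.
\item The end space of $G$ has a base that is a union of $\kappa$ discrete families.
\item $G$ has no end-rooted crowded minor of order greater than $\kappa$.
\end{enumerate}
\end{mainthm}

\noindent The regions in the branch sets cannot be replaced by rays: $K^{\aleph_1}$ has only one end, but it has a $K^{\aleph_1}$ minor whose branch sets are rays.

We prove Theorem~\ref{main:dispersed} for every closed set of ends. For $\kappa=\aleph_0$ it then tells us when a normal tree of any size captures a given set of ends. A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each is preceded by only finitely many of its neighbours.

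\begin{mainthm}\label{main:normal}
Let $\Psi$ be any set of ends of a connected graph $G$. The following are equivalent:
\begin{enumerate}
\item Some normal tree in $G$ contains a ray of every end in $\Psi$.
\item The closure of $\Psi$ in the end space is metrisable.
\item Every $\Psi$-rooted minor of $G$ has countable colouring number.
\end{enumerate}
\end{mainthm}

Finally we return to $\delta(G)$. Star-decompositions give its exact value, and the two reasons seen above are the only ones that can make it large.

\begin{mainthm}\label{main:global}
Let $G$ be a connected graph and let $\lambda$ be an uncountable cardinal. The following are equivalent:
\begin{enumerate}
\item $\delta(G)\geq\lambda$.
\item $G$ has a star-decomposition of finite adhesion with $\lambda$ leaf parts, in each of which an end lives.
\end{enumerate}
If $\lambda$ is regular, then these are also equivalent to:
\begin{enumerate}[resume]
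\item $G$ has an end-rooted $\lambda$-crowded minor, or a finite vertex set $X$ such that at least $\lambda$ components of $G-X$ contain a ray.
\end{enumerate}
\end{mainthm}

Let us compare these results with earlier work. For $\lambda=\aleph_1$, the equivalences (i)$\Leftrightarrow$(ii) in Theorems~\ref{main:local} and~\ref{main:global} are Theorems~2 and~4 of~\cite{KM}. We shall see that $\delta(\omega)$ and $\delta(G)$ are the character and the weight of the end space, rounded up to~$\aleph_0$. Since~\cite{KM}, end spaces have been represented by special order trees by Kurkofka and Pitz~\cite{KP} and characterised topologically by Pitz~\cite{PitzChar}. These results offer another route to the purely topological invariants, but we do not use them. Carvalho, Duzi and Rodrigues~\cite{CDR} showed that the second alternative in Theorem~\ref{main:global}\,(iii) governs the Lindel\"of degree.

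Kurkofka, Melcher and Pitz~\cite{KMP}, extending work of Polat~\cite{Polat}, proved that $\Omega(G)$ is metrisable if and only if $G$ has an end-faithful normal tree. This is (i)$\Leftrightarrow$(ii) of Theorem~\ref{main:normal} for $\Psi=\Omega(G)$, and their proof also gives (i)$\Leftrightarrow$(ii) of Theorem~\ref{main:dispersed} for $\kappa=\aleph_0$. In this case our contribution is the obstruction. We know of no earlier characterisation of the graphs with non-metrisable end space by unavoidable substructures.

The closest results of that type concern vertices. Pitz~\cite{PitzHalin} proved Halin's conjecture that a connected graph has a normal spanning tree if and only if all its minors have countable colouring number. Lorenz and Pitz~\cite{LP} showed that a vertex set $U$ lies in a normal tree if and only if every minor whose branch sets all meet $U$ has countable colouring number. Theorem~\ref{main:normal} does not follow by letting $U$ consist of one ray from each end. Indeed, add to the binary tree, for each rooted ray, a new ray that forms a ladder with it. The binary tree is an end-faithful normal tree of the resulting graph, but a dispersed set meets only finitely many of the new rays, so no normal tree contains them all. In the other direction, our main result does imply the theorems of~\cite{PitzHalin,LP}, together with their analogues for every~$\kappa$. Our proof does not use these theorems, but it adopts from~\cite{PitzHalin} the plan of a cardinal induction along a chain of subgraphs.

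Section~\ref{sec:prelim} collects the tools. Theorem~\ref{main:local} is proved in Section~\ref{sec:local}, Theorems~\ref{main:dispersed} and~\ref{main:normal} in Section~\ref{sec:dispersed}, and Theorem~\ref{main:global} in Section~\ref{sec:global}. Section~\ref{sec:vertices} transfers the main result from ends to vertices.

\section{Preliminaries}\label{sec:prelim}

\noindent Our references are \cite{Diestel} for graphs, \cite{Engelking} for topology and \cite{Kunen} for set theory. We identify induced subgraphs with their vertex sets. The letter $\kappa$ always denotes an infinite cardinal, and $\omega$ always denotes an end.

\subsection{Ends and regions}
An end \emph{lives} in a connected subgraph if each of its rays has a tail there. The regions of $G$ are exactly the components of the graphs $G-X$ with $X$ finite. For a region $C$ let $\Omega(C)$ be the set of ends living in $C$, and put $\Omega(X,\omega):=\Omega(C(X,\omega))$. These sets are closed and open, and they form a base of the \emph{end space} $\Omega(G)$, which is Hausdorff and regular. Note that a set $\Psi$ of ends and its closure $\overline\Psi$ have the same $\Psi$-regions.

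For $U\subseteq V(G)$ let $\partial U$ be the set of ends $\omega$ such that every $C(X,\omega)$ meets~$U$. Thus $U$ is dispersed if and only if $\partial U=\emptyset$. We use the following immediate facts freely.
\begin{itemize}[label=\textbf{--}]
\item A connected set that meets a region $C$ and avoids $N(C)$ is included in $C$.
\item The set $\partial U$ is closed, and $\partial(U\cup U')=\partial U\cup\partial U'$. Finite sets are dispersed, and $\partial V(R)=\{\omega\}$ for every ray $R\in\omega$.
\item If $\omega$ lives in a region $C$, then $\omega\in\partial U$ if and only if $\omega\in\partial(U\cap C)$.
\item If $\omega\notin\partial U$, then $\omega$ lives in a region that avoids $U$, and hence in a component of $G-U$.
\end{itemize}

A vertex $v$ \emph{dominates} $\omega$ if $v\in C(X,\omega)$ for every finite $X\not\ni v$. The \emph{star-comb lemma} \cite[Lemma~8.2.2]{Diestel} says that for every infinite vertex set $U$ in a connected graph there is a comb with all its teeth in $U$ or a subdivided infinite star with all its leaves in~$U$.

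\begin{lemma}\label{lem:weight}
For $\Psi\subseteq\Omega(G)$ and an infinite cardinal $\lambda$ the following are equivalent:
\begin{enumerate}
\item $\Psi$ has a base of at most $\lambda$ sets of the form $\Psi\cap\Omega(C)$.
\item $\Psi$ has a dense subset of size at most $\lambda$.
\item $\Psi\subseteq\partial W$ for some set $W$ of at most $\lambda$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear. For (ii)$\Rightarrow$(iii) take one ray from each end in the dense set.

(iii)$\Rightarrow$(i) By adding paths in countably many rounds we may assume that, for every finite $Y\subseteq W$, any two vertices of $W$ in the same component of $G-Y$ are joined by a path in $G[W]-Y$. At most $\lambda$ regions meet $W$ and are components of $G-Y$ for a finite $Y\subseteq W$. We show that they define a base.

Given $\omega\in\Psi$ and a finite set $X$, consider $C:=C(X\cap W,\omega)$, which is one of these regions. The set $W\cap C$ is connected and avoids $X$. For every $\eta\in\Psi\cap\Omega(C)$ the region $C(X,\eta)\subseteq C$ meets $W$, so it includes $W\cap C$. Hence all these regions coincide, and $\Psi\cap\Omega(C)\subseteq\Omega(X,\omega)$.
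\end{proof}

We write $w(\Psi)$ for the least infinite $\lambda$ as in Lemma~\ref{lem:weight}. It is both the weight and the density of $\Psi$, rounded up to~$\aleph_0$. A set $W$ as in~(iii) meets every $\Psi$-region, so there are never more than $w(\Psi)$ disjoint $\Psi$-regions.

\subsection{Dispersed sets and normal trees}
Call a vertex set \emph{$\kappa$-dispersed} if it is a union of at most $\kappa$ dispersed sets. The family of these dispersed sets can always be taken closed under finite unions.

\begin{lemma}\label{lem:glue}
Let $\cC$ be a set of disjoint regions and let $Z:=\bigcup_{C\in\cC}N(C)$.
\begin{enumerate}
\item If some $\kappa$-dispersed set meets every $C\in\cC$, then $Z$ is $\kappa$-dispersed.
\item If $Z$ is $\kappa$-dispersed and $U_C\subseteq C$ is $\kappa$-dispersed for each $C\in\cC$, then $\bigcup_{C\in\cC}U_C$ is $\kappa$-dispersed.
\end{enumerate}
\end{lemma}

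\begin{proof}
(i) After splitting $\cC$ into $\kappa$ classes, it suffices to show that $Z$ is dispersed if one dispersed set $U$ meets every $C\in\cC$. Given an end $\omega$, choose $X$ so that $C(X,\omega)$ avoids~$U$. No $C\in\cC$ is included in $C(X,\omega)$, so every $C\in\cC$ with a neighbour in $C(X,\omega)$ meets~$X$. There are only finitely many such~$C$. Hence $Z\cap C(X,\omega)$ is finite and $\omega\notin\partial Z$.

(ii) Write $Z=\bigcup_{\xi<\kappa}Z^\xi$ and $U_C=\bigcup_{\zeta<\kappa}U_C^\zeta$ as unions of dispersed sets, so that every finite subset of $Z$ lies in some~$Z^\xi$. It suffices to show that each set
\[
U^{\xi,\zeta}:=\bigcup\,\{\,U_C^\zeta : C\in\cC,\ N(C)\subseteq Z^\xi\,\}
\]
is dispersed. Any end $\omega$ lives in a region $D$ that avoids~$Z^\xi$. If $D$ meets some $C\in\cC$ with $N(C)\subseteq Z^\xi$, then $D\subseteq C$. So $U^{\xi,\zeta}\cap D$ is empty or included in a single $U_C^\zeta$, and $\omega\notin\partial U^{\xi,\zeta}$.
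\end{proof}

\begin{lemma}\label{lem:connect}
For any dispersed sets $A\subseteq A'$ there is a dispersed set $A''\supseteq A'$ whose intersection with each component of $G-A$ is empty or connected.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree in each component of $G-A$. Obtain $A''$ from $A$ by adding the down-closures, in these trees, of the vertices in $A'\setminus A$. Given an end $\omega$, choose $X$ so that $C(X,\omega)$ avoids~$A'$. From each $v\in A''\cap C(X,\omega)$ an upward tree path leads to $A'$, and this path meets~$X$. So $v$ lies in the finite down-closure of one of the finitely many vertices in $X\setminus A$. Hence $A''\cap C(X,\omega)$ is finite and $\omega\notin\partial A''$.
\end{proof}

A rooted tree $T\subseteq G$ is \emph{normal} if the two endvertices of each $T$-path in $G$ are comparable in its tree-order. We need the following standard results; see \cite{Jung} for~(i) and \cite[Lemmas~2.10 and~2.11]{BK} for the rest.

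\begin{theorem}\label{thm:jung}
Let $G$ be a connected graph.
\begin{enumerate}
\item A vertex set lies in a normal tree of $G$ if and only if it is $\aleph_0$-dispersed.
\item A normal tree $T$ contains a ray of every end in $\partial V(T)$.
\item Any two vertices of a normal tree $T$ are separated in $G$ by the set of their common lower bounds. So for every connected $B\subseteq V(G)$ that meets $T$, the set $B\cap V(T)$ has a least element.
\end{enumerate}
\end{theorem}

\subsection{Star-decompositions}
A \emph{star-decomposition} is a tree-decomposition whose tree is a star. It has \emph{finite adhesion} if each leaf part meets the central part in a finite set. An end \emph{lives in a part} if its rays have infinitely many vertices in that part.

\begin{lemma}\label{lem:star}
Let $\lambda$ be infinite. A graph has $\lambda$ disjoint $\Psi$-regions if and only if it has a star-decomposition of finite adhesion with $\lambda$ leaf parts, in each of which an end from $\Psi$ lives.
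\end{lemma}

\begin{proof}
Among $\lambda$ disjoint regions each is adjacent to only finitely many others, so we can select $\lambda$ pairwise non-adjacent ones. Take the sets $C\cup N(C)$ for the selected regions $C$ as leaf parts, and let the central part consist of all vertices outside these regions. Conversely, suppose that $\psi$ lives in a leaf part $V_t$ which meets the central part in~$X$. Then $C(X,\psi)\subseteq V_t\setminus X$, and the latter sets are disjoint for distinct leaves.
\end{proof}

\subsection{Stationary sets}
Let $\mu$ be a regular uncountable cardinal. A subset of $\mu$ is \emph{stationary} if it meets every \emph{club}, that is, every closed unbounded subset of~$\mu$. A union of fewer than $\mu$ non-stationary sets is non-stationary. \emph{Fodor's lemma} says that a function $f$ on a stationary set with $f(\alpha)<\alpha$ for all $\alpha$ is constant on a stationary set. By \emph{almost all} elements of a set we mean all outside a non-stationary set.

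An increasing sequence of sets is \emph{continuous} if each term with a limit index is the union of the earlier terms. A \emph{$\mu$-filtration} is an increasing continuous sequence $(W_\alpha)_{\alpha<\mu}$ of sets of size less than~$\mu$. We allow terms to repeat.

\begin{lemma}\label{lem:fodor}
Let $(W_\alpha)_{\alpha<\mu}$ be a $\mu$-filtration, let $S\subseteq\mu$ be stationary, and let $N_\alpha\subseteq W_\alpha$ for $\alpha\in S$. For almost all $\alpha\in S$, every finite subset of $N_\alpha$ is included in $N_\gamma$ for stationarily many $\gamma\in S$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $F_\alpha\subseteq N_\alpha$ for stationarily many limits $\alpha\in S$. Each $F_\alpha$ is included in some $W_\beta$ with $\beta<\alpha$, and by Fodor's lemma one $\beta$ serves stationarily many~$\alpha$. As $W_\beta$ has fewer than $\mu$ finite subsets, stationarily many $F_\alpha$ coincide. But then they are not counterexamples.
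\end{proof}

\section{Suns and the character of an end}\label{sec:local}

\noindent In this section we compute $\delta(\omega)$. Let $\chi(\omega)$ be the least infinite cardinal that bounds the size of some neighbourhood base at $\omega$ in~$\Omega(G)$.

\begin{theorem}\label{thm:local}
Every end $\omega$ of a graph $G$ satisfies $\delta(\omega)=\chi(\omega)$, and no sun with centre $\omega$ has size greater than $\delta(\omega)$. If $\lambda:=\delta(\omega)$ is uncountable, then there are a sun with centre $\omega$ and leaves $\eta_\alpha$ $(\alpha<\lambda)$ and a star-decomposition of finite adhesion with leaf parts $V_\alpha$ $(\alpha<\lambda)$ such that:
\begin{enumerate}
\item $\omega$ is the only end living in the central part, and each $\eta_\alpha$ lives in $V_\alpha$;
\item the sets $\{\,\eta:\eta\text{ lives in no }V_\alpha\text{ with }\alpha\in F\,\}$, for finite $F\subseteq\lambda$, form a neighbourhood base at~$\omega$.
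\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main:local}]
This follows from Theorem~\ref{thm:local}, since subfamilies of suns are suns.
\end{proof}

The set $A$ in the next proof is taken from~\cite{KM}. That it has finite adhesion and controls convergence to $\omega$ is an instance of the envelope method of~\cite[Section~3]{KP}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We have $\delta(\omega)\leq\chi(\omega)$ since $\Omega(G)$ is Hausdorff. If a finite set $X$ avoids a member of a sun with centre $\omega$, then the corresponding leaf lives in $C(X,\omega)$. So no such sun has size greater than~$\delta(\omega)$.

Let $\cR$ be a maximal set of disjoint rays in $\omega$. Let $A$ consist of the vertices on these rays and the vertices that dominate~$\omega$. For finite $X$, the region $C(X,\omega)$ contains all dominating vertices outside $X$, all rays of $\cR$ that avoid $X$, and tails of the finitely many other rays of~$\cR$. Hence
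\begin{equation}\label{eq:conc}
A\setminus C(X,\omega)\text{ is finite for every finite }X.
\end{equation}
In particular $\partial A=\{\omega\}$, so the ends living in components of $G-A$ are exactly those other than~$\omega$.

Every component $D$ of $G-A$ has finite neighbourhood. Otherwise attach the vertices of $N(D)$ as leaves to a spanning tree of $D$, and apply the star-comb lemma to $N(D)$ in the resulting tree. We obtain a star whose centre lies in $D$, or a comb whose spine has a tail in~$D$. By~\eqref{eq:conc} the centre dominates $\omega$, or the spine belongs to~$\omega$. Both contradict the choice of~$A$.

Let $\cS$ be the set of neighbourhoods of those components of $G-A$ in which an end lives. For $Y\in\cS$ let $O_Y$ be the set of ends that live in a component of $G-A$ with neighbourhood~$Y$. The sets $O_Y$ partition $\Omega(G)\setminus\{\omega\}$, and $O_Y$ avoids $\Omega(Y,\omega)$.

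Each $\Omega(X,\omega)$ includes all but finitely many~$O_Y$. Indeed, only finitely many $Y\in\cS$ are subsets of $A\setminus C(X,\omega)$ or neighbourhoods of components of $G-A$ that meet~$X$. For every other $Y$, all components of $G-A$ with neighbourhood $Y$ lie in $C(X,\omega)$. Thus
\begin{equation}\label{eq:base}
\text{the complements of finite unions of sets $O_Y$ form a neighbourhood base at $\omega$.}
\end{equation}
In particular $\chi(\omega)\leq|\cS|+\aleph_0$, and we are done if $\cS$ is countable. So let $\lambda:=|\cS|$ be uncountable. It suffices to find the sun and the decomposition for this $\lambda$, because the sun shows that $\lambda\leq\delta(\omega)$.

Partition $A$ into countable \emph{pieces}: the vertex sets of the rays in $\cR$, and singletons. We choose $Y_\alpha\in\cS$ and $a_\alpha\in Y_\alpha$ recursively for $\alpha<\lambda$. The pieces that meet $\bigcup_{\beta<\alpha}Y_\beta$ have fewer than $\lambda$ vertices in total, so some $Y_\alpha\in\cS$ has a vertex $a_\alpha$ outside all of them. Then the sets $Y_\alpha$ are distinct, and the vertices $a_\alpha$ lie in distinct pieces.

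Pick $\eta_\alpha\in O_{Y_\alpha}$, and a ray $P_\alpha\in\eta_\alpha$ that starts at $a_\alpha$ and otherwise runs in the component of $G-A$ in which $\eta_\alpha$ lives. If $a_\alpha$ lies on a ray $R\in\cR$, extend $P_\alpha$ to a double ray by adding the tail $a_\alpha R$. If not, then $a_\alpha$ dominates~$\omega$. The graphs $P_\alpha$ are disjoint, and $\lambda$ of them are of the same kind. We keep only these and renumber them. They form the desired sun.

At most $\lambda$ sets in $\cS$ are not among the retained $Y_\alpha$. So we can partition $\cS$ into classes $\cS_\alpha\ni Y_\alpha$ $(\alpha<\lambda)$ of size at most two. Let $V_\alpha$ consist of $\bigcup\cS_\alpha$ and all components of $G-A$ whose neighbourhood belongs to~$\cS_\alpha$. Let the central part consist of $A$ and the remaining components. The ends living in $V_\alpha$ are those in $\bigcup_{Y\in\cS_\alpha}O_Y$. This gives~(i), and (ii) follows from~\eqref{eq:base}.
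\end{proof}

\section{Crowded minors and the metrisability of end spaces}\label{sec:dispersed}

\noindent In this section we prove our main result, in the following form.

\begin{theorem}\label{thm:main}
Let $\Psi$ be a closed set of ends of a connected graph $G$, and let $\kappa$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item There are at most $\kappa$ dispersed sets such that any two ends in $\Psi$ are separated by one of them.
\item The space $\Psi$ has a base that is a union of $\kappa$ discrete families.
\item There are open covers $\cO_i$ $(i<\kappa)$ of $\Psi$ such that, for any two ends in $\Psi$, some $\cO_i$ has no member containing both.
\item $\Psi\subseteq\partial U$ for some $\kappa$-dispersed set $U$.
\item $G$ has no $\Psi$-rooted crowded minor of order greater than $\kappa$.
\end{enumerate}
\end{theorem}

\noindent A family of sets is \emph{discrete} if every point has a neighbourhood that meets at most one of them. For $\kappa=\aleph_0$, condition~(iii) says that $\Psi$ has a $G_\delta$-diagonal.

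\begin{proof}[Proof of Theorem~\ref{main:dispersed}]
Apply Theorem~\ref{thm:main} with $\Psi=\Omega(G)$.
\end{proof}

We prepare the proof of Theorem~\ref{thm:main} with four lemmas. The first shows that crowded minors really are obstructions.

\begin{lemma}\label{lem:obstruction}
In Theorem~\ref{thm:main}, condition \textup{(iii)} implies condition \textup{(v)}.
\end{lemma}

\begin{proof}
Suppose that we have covers $\cO_i$ as in~(iii) and a $\Psi$-rooted $\mu$-crowded minor $H$ with $\mu>\kappa$. Let $V(H)\subseteq\mu$ witness crowdedness. For $\alpha\in V(H)$ let $B_\alpha$ be its branch set, let $\psi_\alpha\in\Psi$ live in a region included in $B_\alpha$, and let $N_\alpha$ be the set of smaller neighbours of $\alpha$ in~$H$. The set $S$ of all $\alpha$ with $N_\alpha$ infinite is stationary.

Every ray $Q\subseteq H$ gives a ray of $G$ that runs through the branch sets of $Q$ in order. Let $\theta_Q$ be its end. For each finite $X$ we have $B_\gamma\subseteq C(X,\theta_Q)$ for all but finitely many $\gamma\in V(Q)$. So the ends $\psi_\gamma$ converge along $Q$ to $\theta_Q$, and $\theta_Q\in\Psi$ because $\Psi$ is closed. We claim:
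\begin{itemize}
\item[$(*)$] If $S'\subseteq S$ is stationary, then for almost all $\alpha\in S'$ there is a ray in $H-\alpha$ that has infinitely many vertices in $N_\alpha$ and infinitely many in $S'$.
\end{itemize}
Apply Lemma~\ref{lem:fodor} to $S'$ and the filtration $W_\alpha:=\alpha$, and let $\alpha\in S'$ satisfy its conclusion. Pick distinct $\beta_0,\beta_1,\ldots\in N_\alpha$. There are distinct $\gamma_0,\gamma_1,\ldots\in S'$, all greater than $\alpha$, with $\beta_n,\beta_{n+1}\in N_{\gamma_n}$. The ray $\beta_0\gamma_0\beta_1\gamma_1\ldots$ proves~$(*)$.

Use $(*)$ with $S'=S$ to obtain rays $Q_\alpha$ for all $\alpha$ in a stationary set $S_0\subseteq S$, and put $\eta_\alpha:=\theta_{Q_\alpha}\in\Psi$. Then $\eta_\alpha\neq\psi_\alpha$, since $\eta_\alpha$ contains a ray that avoids~$B_\alpha$. As $B_\alpha$ is adjacent to infinitely many branch sets of $Q_\alpha$, we also have
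\begin{equation}\label{eq:pair}
B_\alpha\subseteq C(X,\eta_\alpha)=C(X,\psi_\alpha)\quad\text{for every finite $X$ that avoids $B_\alpha$.}
\end{equation}
For each $\alpha\in S_0$, some cover has no member containing both $\psi_\alpha$ and~$\eta_\alpha$. Since $\kappa<\mu$, a single cover $\cO_i$ does this for all $\alpha$ in a stationary set $S'\subseteq S_0$.

By~$(*)$ some ray $Q\subseteq H$ has infinitely many vertices in~$S'$. Choose $O\in\cO_i$ and a finite set $X$ with $\Psi\cap\Omega(X,\theta_Q)\subseteq O$. Some $\alpha\in S'$ satisfies $B_\alpha\subseteq C(X,\theta_Q)$. By~\eqref{eq:pair}, both $\psi_\alpha$ and $\eta_\alpha$ lie in $O$, a contradiction.
\end{proof}

In the next three lemmas $\Psi$ is an arbitrary set of ends. We cannot hope to decompose $G$ into subgraphs of finite adhesion as in~\cite{PitzHalin}, since $G$ may contain large cliques that are irrelevant to~$\Psi$. We ask for finite adhesion only where $\Psi$ can detect it.

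\begin{definition}
A vertex set $W$ is \emph{$\Psi$-tame} if every end in $\Psi\setminus\partial W$ lives in a component of $G-W$ with finite neighbourhood. Given a map $h$ that assigns vertex sets to the finite vertex sets of $G$, we call $W$ \emph{$h$-closed} if $h(X)\subseteq W$ for all finite $X\subseteq W$.
\end{definition}

The following lemma is where the minors are constructed.

\begin{lemma}\label{lem:filtration}
Let $\mu$ be regular and uncountable, and suppose that $G$ has no $\Psi$-rooted $\mu$-crowded minor. Let $W^*$ be a set of at most $\mu$ vertices, and let $h$ assign to each finite vertex set a set of fewer than $\mu$ vertices. Then there is a $\mu$-filtration of $\Psi$-tame $h$-closed vertex sets whose union includes~$W^*$.
\end{lemma}

\begin{proof}
Enumerate $W^*$ in order type at most $\mu$. We construct a $\mu$-filtration $(W_\alpha)_{\alpha<\mu}$, starting with $W_0:=\emptyset$ and taking unions at limits.

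Suppose that $W_\alpha$ is defined. If it is not $\Psi$-tame, call $\alpha$ \emph{bad}. Then some $\psi\in\Psi\setminus\partial W_\alpha$ lives in a component $D$ of $G-W_\alpha$ with infinite neighbourhood, and we choose
\begin{itemize}[label=\textbf{--}]
\item a region $C_\alpha\subseteq D$ in which $\psi$ lives;
\item a countably infinite set $N_\alpha\subseteq N(D)\subseteq W_\alpha$;
\item a countable connected set $K_\alpha\subseteq D$ that meets $C_\alpha$ and contains a neighbour of each vertex in~$N_\alpha$.
\end{itemize}
The set $B_\alpha:=C_\alpha\cup K_\alpha$ is connected and avoids~$W_\alpha$. Obtain $W_{\alpha+1}$ from $W_\alpha$ by adding the $\alpha$th vertex of $W^*$ (if there is one), the sets $h(X)$ for all finite $X\subseteq W_\alpha$, and, if $\alpha$ is bad, the set $K_\alpha\cup N(C_\alpha)$. All the $W_\alpha$ have size less than $\mu$, as $\mu$ is regular and uncountable.

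If the bad ordinals form a non-stationary set, then some club of limit ordinals avoids them, and the $W_\alpha$ with $\alpha$ in this club form the desired filtration. So assume that they form a stationary set. We build a $\Psi$-rooted $\mu$-crowded minor in three steps.

First, we make the sets $B_\alpha$ disjoint. There is a $k\in\N$ such that $|N(C_\alpha)|=k$ for stationarily many bad~$\alpha$. By Lemma~\ref{lem:fodor} there are a stationary set $S_1$ of such $\alpha$ and a set $Y$ of $k+1$ vertices with $Y\subseteq N_\alpha$ for all $\alpha\in S_1$. Suppose that $B_\beta$ meets $B_\alpha$, where $\alpha<\beta$ are in~$S_1$. The connected set $B_\beta$ avoids $K_\alpha\cup N(C_\alpha)\subseteq W_\beta$, so $B_\beta\subseteq C_\alpha$. Every vertex in $Y$ has a neighbour in $B_\beta$, and it lies outside $C_\alpha$ because $Y\subseteq W_\alpha$. Thus $Y\subseteq N(C_\alpha)$, which is impossible. Hence the $B_\alpha$ with $\alpha\in S_1$ are disjoint.

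Second, we find a stationary set $S\subseteq S_1$ such that, after shrinking the sets $N_\alpha$ to infinite subsets,
\begin{equation}\label{eq:finite}
N_\alpha\cap B_\beta\text{ is finite for all }\alpha,\beta\in S.
\end{equation}
Let $S_2$ consist of those $\alpha\in S_1$ for which $N_\alpha\cap B_\beta$ is infinite for some $\beta\in S_1$. Any such $\beta$ is smaller than $\alpha$, since $N_\alpha\subseteq W_\alpha$ and $B_\beta$ avoids~$W_\beta$. If $S_2$ is non-stationary, put $S:=S_1\setminus S_2$. Otherwise Fodor's lemma gives one $\beta$ that works for all $\alpha$ in a stationary set $S\subseteq S_2$, and we replace each $N_\alpha$ by $N_\alpha\cap B_\beta$. As $\beta\notin S$, the new sets avoid $B_\gamma$ for all $\gamma\in S$.

Third, we absorb the relevant vertices of the sets $N_\alpha$ into branch sets. Let $P$ be the set of vertices outside $\bigcup_{\beta\in S}B_\beta$ that lie in $N_\gamma$ for stationarily many $\gamma\in S$. Since $|P|\leq\mu$, we can recursively choose an injection $g\colon P\to S$ with $x\in N_{g(x)}$ for all $x\in P$. The sets
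\[
B'_\beta:=B_\beta\cup\{\,x\in P: g(x)=\beta\,\}\qquad(\beta\in S)
\]
are disjoint and connected, and each includes a $\Psi$-region. Let $H$ be the minor on $S$ with these branch sets and all possible edges.

The ordinals $\alpha$ with $g[P\cap W_\alpha]\subseteq\alpha$ form a club. By Lemma~\ref{lem:fodor}, almost all $\alpha\in S$ satisfy $N_\alpha\subseteq P\cup\bigcup_{\beta\in S}B_\beta$. If $\alpha\in S$ has both properties, then $N_\alpha$ is covered by the sets $B'_\beta$ with $\beta<\alpha$. By~\eqref{eq:finite} it meets infinitely many of them, so $\alpha$ has infinitely many smaller neighbours in~$H$. Thus $H$ is $\mu$-crowded, contrary to our assumption.
\end{proof}

To cover singular cardinals we use the compactness argument of~\cite{BCKR}, as adapted in~\cite{PitzHalin}. The method goes back to Shelah's singular compactness theorem.

\begin{lemma}\label{lem:chain}
Suppose that $G$ has no $\Psi$-rooted crowded minor of order greater than $\kappa$. Let $\lambda>\kappa$ and let $W^*$ be a set of at most $\lambda$ vertices. Then there is an increasing continuous sequence $(W_i)_{i<\cf\lambda}$ of $\Psi$-tame sets of size less than $\lambda$ whose union includes~$W^*$.
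\end{lemma}

\begin{proof}
For regular $\lambda$ this follows from Lemma~\ref{lem:filtration}. Let $\lambda$ be singular and put $\sigma:=\cf\lambda$. We need two observations.

Every set of at most $\nu$ vertices, where $\nu\geq\kappa$, lies in a $\Psi$-tame set of size at most~$\nu$. To see this, apply Lemma~\ref{lem:filtration} with $\mu=\nu^+$ and with $h$ constantly equal to the given set.

The union $W$ of an increasing sequence $(W^j)_{j<\aleph_1}$ of $\Psi$-tame sets is $\Psi$-tame. For suppose that $\psi\in\Psi\setminus\partial W$ lives in a component $D$ of $G-W$ with infinite neighbourhood. Some $W^j$ contains infinitely many vertices of~$N(D)$. Then $\psi\notin\partial W^j$, and the component of $G-W^j$ that includes $D$ has infinite neighbourhood, a contradiction.

Fix an increasing continuous sequence $(\lambda_i)_{i<\sigma}$ of cardinals below $\lambda$ with supremum $\lambda$ and $\lambda_0\geq\kappa+\sigma+\aleph_1$. Fix an injection $e\colon W^*\to\lambda$. By recursion on $j<\aleph_1$ choose, for all $i<\sigma$, a $\Psi$-tame set $W_i^j$ and an injection $e_i^j\colon W_i^j\to\lambda_i$ such that
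\[
W_i^j\supseteq e^{-1}[\lambda_i]\cup\bigcup_{j'<j}\ \bigcup_{i'<\sigma}(e_{i'}^{j'})^{-1}[\lambda_i].
\]
This is possible because the right-hand side has size at most~$\lambda_i$. Taking $i'=i$ shows that $W_i^j$ increases with~$j$. So $W_i:=\bigcup_{j<\aleph_1}W_i^j$ is $\Psi$-tame and has size at most $\lambda_i$, and these sets cover~$W^*$. Finally,
\[
W_i=\bigcup_{j<\aleph_1}\ \bigcup_{i'<\sigma}(e_{i'}^{j})^{-1}[\lambda_i].
\]
Hence $(W_i)_{i<\sigma}$ is increasing and continuous, because $(\lambda_i)_{i<\sigma}$ is.
\end{proof}

\begin{lemma}\label{lem:induction}
If a connected graph $G$ has no $\Psi$-rooted crowded minor of order greater than $\kappa$, then $\Psi\subseteq\partial U$ for some $\kappa$-dispersed set~$U$.
\end{lemma}

\begin{proof}
We fix $G$ and $\kappa$ and use induction on $\lambda:=w(\Psi)$. Note that the hypothesis passes to subsets of~$\Psi$. Choose a set $W^*$ of at most $\lambda$ vertices with $\Psi\subseteq\partial W^*$. If $\lambda\leq\kappa$, then $U:=W^*$ will do. So let $\lambda>\kappa$, and let $(W_i)_{i<\sigma}$ be given by Lemma~\ref{lem:chain}. Write $\cD_i$ for the set of components of $G-W_i$ that are $\Psi$-regions.

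For each $i<\sigma$ there is a $\kappa$-dispersed set $U_i$ such that
\begin{equation}\label{eq:Ui}
\Psi\cap\partial W_i\subseteq\partial U_i\qquad\text{and}\qquad N(D)\subseteq U_i\ \text{ for all }D\in\cD_i.
\end{equation}
The induction hypothesis takes care of the first requirement, since $w(\Psi\cap\partial W_i)\leq|W_i|+\aleph_0<\lambda$. For the second, note that the regions in $\cD_i$ have fewer than $\lambda$ different neighbourhoods. Select one region from $\cD_i$ for each of these neighbourhoods, and one end from $\Psi$ in each selected region. By the induction hypothesis for this set of fewer than $\lambda$ ends, some $\kappa$-dispersed set meets all the selected regions. By Lemma~\ref{lem:glue}\,(i) the set $\bigcup_{D\in\cD_i}N(D)$ is $\kappa$-dispersed, and we add it to~$U_i$.

There may be more than $\kappa$ sets $U_i$, so we cannot simply take their union. Instead we arrange the parts of them that we need in countably many layers. Every $\Psi$-region $D$ meets $W^*$, so there is a least $i=:i(D)$ such that $D$ meets~$W_i$. The \emph{children} of $D$ are the members of $\cD_{i(D)}$ that are included in~$D$. Let $\cL_0:=\{G\}$, and let $\cL_{n+1}$ consist of the children of the regions in~$\cL_n$. Each $\cL_n$ is a set of disjoint $\Psi$-regions. A child $D'$ of $D$ satisfies $i(D')>i(D)$ and $N(D')\subseteq W_{i(D)}$. In particular, $N(D)\subseteq W_{i(D)}$ for all $D\in\cL_n$ and all~$n$. Put
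\[
A_0:=\emptyset,\qquad A_{n+1}:=A_n\cup\bigcup_{D\in\cL_n}\bigl(U_{i(D)}\cap D\bigr),\qquad U:=\bigcup_{n\in\N}A_n.
\]
We check inductively that $A_n$ is $\kappa$-dispersed and includes $N(D)$ for all $D\in\cL_n$. If this holds for $n$, then $A_{n+1}$ is $\kappa$-dispersed by Lemma~\ref{lem:glue}\,(ii). And by~\eqref{eq:Ui}, every neighbour of a child of $D\in\cL_n$ lies in $N(D)$ or in $U_{i(D)}\cap D$. It follows that $U$ is $\kappa$-dispersed.

Suppose for a contradiction that there is an end $\psi\in\Psi\setminus\partial U$. Starting with $D_0:=G$, we find regions $D_n\in\cL_n$ in which $\psi$ lives. Given $D_n$, put $i_n:=i(D_n)$. If $\psi$ were in $\partial W_{i_n}$, then \eqref{eq:Ui} would give $\psi\in\partial(U_{i_n}\cap D_n)\subseteq\partial U$. So $\psi\notin\partial W_{i_n}$, and by tameness $\psi$ lives in some $D_{n+1}\in\cD_{i_n}$. This region meets $D_n$ and avoids $N(D_n)\subseteq W_{i_n}$, so it is a child of~$D_n$.

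Let $C$ be a region that avoids $U$ and in which $\psi$ lives. For each $n$ it meets $D_{n+1}$ and avoids $N(D_{n+1})$. Hence $C\subseteq D_{n+1}$, and $C$ avoids~$W_{i_n}$. The strictly increasing sequence $(i_n)$ therefore has a supremum $\ell\leq i(C)<\sigma$, and $C$ avoids $W_\ell=\bigcup_nW_{i_n}$. As $W_\ell$ is $\Psi$-tame, $\psi$ lives in a component $D$ of $G-W_\ell$ with finite neighbourhood. Choose $n$ with $N(D)\subseteq W_{i_n}$. Then $D$ is a component of $G-W_{i_n}$, so $D=D_{n+1}$. But $D_{n+1}$ meets $W_{i_{n+1}}\subseteq W_\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a dispersed set $A$, let $\cP_A$ be the partition of $\Psi$ according to the components of $G-A$ in which the ends live. Every end lives in a region that avoids $A$, so the classes of $\cP_A$ are open in~$\Psi$. In particular, $\cP_A$ is a discrete family.

(i)$\Rightarrow$(iii) Take the covers $\cP_A$ for the given dispersed sets $A$.

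(ii)$\Rightarrow$(iii) Let $\bigcup_{i<\kappa}\cB_i$ be a base of $\Psi$ in which each $\cB_i$ is discrete. For $i,j<\kappa$ let $F_{ij}$ be the union of those closures of members of $\cB_j$ that are included in a member of~$\cB_i$. This set is closed since $\cB_j$ is discrete, so $\cO_{ij}:=\cB_i\cup\{\Psi\setminus F_{ij}\}$ is an open cover. Given $\omega\neq\eta$ in $\Psi$, choose $i$ and $B\in\cB_i$ with $\omega\in B\not\ni\eta$. By regularity there are $j$ and $B'\in\cB_j$ with $\omega\in B'\subseteq\overline{B'}\subseteq B$. Then $B$ is the only member of $\cO_{ij}$ that contains~$\omega$.

(iii)$\Rightarrow$(v) and (v)$\Rightarrow$(iv) are Lemmas~\ref{lem:obstruction} and~\ref{lem:induction}.

(iv)$\Rightarrow$(i),\,(ii) Start with a non-empty family of at most $\kappa$ dispersed sets whose union is~$U$. Close it under finite unions and under an operation $(A,A')\mapsto A''$ as in Lemma~\ref{lem:connect}. This gives a family $\cU$ of at most $\kappa$ dispersed sets, whose union $W$ satisfies $\Psi\subseteq\partial W$. We show that $\bigcup_{A\in\cU}\cP_A$ is a base of~$\Psi$. This proves~(ii), and it proves~(i) because $\Psi$ is Hausdorff.

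Let $\omega\in\Psi$ and a finite set $X$ be given. Choose $A\in\cU$ with $X\cap W\subseteq A$, and let $D$ be the component of $G-A$ in which $\omega$ lives. The set $W\cap D$ avoids~$X$. It is connected, since any two of its vertices lie in some $A'\in\cU$ with $A'\supseteq A$, and hence in the connected set $A''\cap D\subseteq W\cap D$. If $\eta\in\Psi$ lives in $D$, then it lives in a region included in $D\cap C(X,\eta)$, and this region meets~$W$. So $W\cap D$ is a non-empty subset of $C(X,\eta)$. This applies to $\omega$ too, whence $C(X,\eta)=C(X,\omega)$. Thus the class of $\omega$ in $\cP_A$ is included in $\Omega(X,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:normal}]
Consider Theorem~\ref{thm:main} for $\overline\Psi$ and $\kappa=\aleph_0$. By Theorem~\ref{thm:jung}, and since every set $\partial U$ is closed, its condition~(iv) is equivalent to our~(i). Its condition~(ii) is equivalent to our~(ii) by Bing's theorem that a regular space is metrisable if and only if it has a $\sigma$-discrete base \cite[Theorem~4.4.8]{Engelking}. So (i) and (ii) are both equivalent to the absence of $\Psi$-rooted crowded minors.

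(iii)$\Rightarrow$(i) It suffices to recall why a $\mu$-crowded graph $H$, with $V(H)\subseteq\mu$ as in the definition, does not have countable colouring number. Suppose that some well-order gives each vertex $\beta$ a finite set $F(\beta)$ of preceding neighbours. The ordinals $\alpha$ with $F(\beta)\subseteq\alpha$ for all vertices $\beta<\alpha$ form a club. Some $\alpha$ in this club is a vertex with infinitely many neighbours $\beta<\alpha$. Each of them has $\alpha\notin F(\beta)$ and hence $\beta\in F(\alpha)$, a contradiction.

(i)$\Rightarrow$(iii) Let $T$ be the normal tree. Every branch set $B$ of a $\Psi$-rooted minor meets~$T$. By Theorem~\ref{thm:jung}\,(iii) there is a least vertex $t_B$ in $B\cap V(T)$. Well-order the branch sets so that the heights of the vertices $t_B$ do not decrease. If $B'$ precedes $B$ and is adjacent to it, then $B\cup B'$ is connected, so $t_B$ and $t_{B'}$ are comparable and therefore $t_{B'}<t_B$. Given $B$, this leaves only finitely many possibilities for~$B'$.
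\end{proof}

The number of dispersed sets needed in Theorem~\ref{main:dispersed} is not bounded in terms of the local invariants $\delta(\omega)$. The following example uses a tree with tops of the kind studied in~\cite{PitzNew}.

\begin{example}
For every regular uncountable $\mu$ there is a connected graph $G$ with $\delta(\omega)=\aleph_0$ for all ends $\omega$, whose ends can be separated by $\mu$ dispersed sets but not by fewer.
\end{example}

\begin{proof}
Let $T$ be the tree of finite increasing sequences of ordinals below~$\mu$. For each limit $\alpha<\mu$ of countable cofinality fix an increasing sequence, indexed by $\N$, that is cofinal in~$\alpha$. Its initial segments form a rooted ray of $T$, and we join a new vertex $v_\alpha$, the \emph{top} of this ray, to all of them. The resulting graph $H$ is $\mu$-crowded. Indeed, label $v_\alpha$ with $\alpha$ and label $V(T)$ injectively with successor ordinals. For all $\alpha$ in some club, every vertex of $T$ with entries below $\alpha$ has a label below~$\alpha$.

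Obtain $G$ by attaching a new ray to every vertex of~$H$. Then $H$ is an end-rooted minor of $G$ and $|G|=\mu$, so Theorem~\ref{main:dispersed} gives the claim about dispersed sets.

The end of an attached ray is separated from all other ends by one vertex. For $s\in T$ let $G_s$ be the region formed by the vertices $t\geq s$ of $T$, the tops of rooted rays through $s$, and the rays attached to all these. The components of $G_s-s$ are the regions $G_t$ for the successors $t$ of $s$, and a tail of the ray attached to~$s$. So every end not given by an attached ray lives in $G_s$ for all $s$ on some rooted ray $R\subseteq T$. An end that lives in all these $G_s$ but does not contain $R$ lives in a region avoiding $R$. That region lies in $\bigcap_{s\in R}G_s$, so the end is that of the ray attached to the top of~$R$. Thus the remaining ends are those of the rooted rays $R$, and each is separated from every other end by an initial segment of $R$ or by the top of~$R$.
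\end{proof}

\section{Star-decompositions and the weight of end spaces}\label{sec:global}

\noindent In this section we compute $\delta(G)$. We first treat the weight of an arbitrary set of ends.

\begin{theorem}\label{thm:weight}
Let $\Psi$ be any set of ends of a graph $G$, and let $\lambda$ be an uncountable cardinal. The following are equivalent:
\begin{enumerate}
\item $w(\Psi)\geq\lambda$.
\item There are $\lambda$ disjoint $\Psi$-regions.
\end{enumerate}
If $\lambda$ is regular, then these are also equivalent to:
\begin{enumerate}[resume]
\item $G$ has a $\Psi$-rooted $\lambda$-crowded minor, or a finite vertex set $X$ such that at least $\lambda$ components of $G-X$ are $\Psi$-regions.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is immediate, and (ii)$\Rightarrow$(i) was noted after Lemma~\ref{lem:weight}.

(i)$\Rightarrow$(iii) for regular $\lambda$. Suppose that (iii) fails. For finite $X$ let $h(X)$ contain one vertex from each component of $G-X$ that is a $\Psi$-region, so that $|h(X)|<\lambda$. Lemma~\ref{lem:filtration} gives a $\Psi$-tame $h$-closed set $W$ of size less than~$\lambda$. An end in $\Psi\setminus\partial W$ would live in a component $D$ of $G-W$ with finite neighbourhood. But then $D$ would meet $h(N(D))\subseteq W$. Hence $\Psi\subseteq\partial W$ and $w(\Psi)<\lambda$.

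(i)$\Rightarrow$(ii) for singular $\lambda$. Put $\sigma:=\cf\lambda$, and choose regular uncountable cardinals $\lambda_i<\lambda$ $(i<\sigma)$ with supremum~$\lambda$. For a $\Psi$-region $C$ write $w(C):=w(\Psi\cap\Omega(C))$, and call $C$ \emph{small} if $w(C)<\lambda$.

If $\mu\leq w(C)$ is regular and uncountable, then $C$ includes $\mu$ disjoint $\Psi$-regions. Indeed, the regular case gives $\mu$ disjoint $(\Psi\cap\Omega(C))$-regions. They all meet $C$, and all but finitely many avoid~$N(C)$. It therefore suffices to find disjoint $\Psi$-regions $C_i$ $(i<\sigma)$ with $w(C_i)\geq\lambda_i$.

Suppose first that some $\Psi$-region $C$ includes no small $\Psi$-region. Then $w(C)\geq\lambda>\sigma^+$, so $C$ includes $\sigma^+$ disjoint $\Psi$-regions. None of them is small, and we are done.

Now suppose that every $\Psi$-region includes a small one, and let $\cC$ be a maximal set of disjoint small $\Psi$-regions. We may assume that $|\cC|<\lambda$, as otherwise (ii) holds. For $C\in\cC$ choose a set $W_C$ of at most $w(C)$ vertices with $\Psi\cap\Omega(C)\subseteq\partial W_C$, and put $W:=\bigcup_{C\in\cC}(W_C\cup N(C))$. Then $\Psi\subseteq\partial W$. For otherwise some $\psi\in\Psi$ lives in a region $D$ that avoids~$W$. This region is not included in any $C\in\cC$, since $\psi\notin\partial W_C$. So it is disjoint from all of them, and a small $\Psi$-region inside $D$ contradicts the maximality of~$\cC$.

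Consequently $\lambda\leq|W|\leq|\cC|\cdot\sup_{C\in\cC}w(C)$, and the cardinals $w(C)<\lambda$ have supremum~$\lambda$. We can thus choose $C_i\in\cC$ recursively for $i<\sigma$ so that $w(C_i)$ exceeds $\lambda_i$ and all $w(C_j)$ with $j<i$. These regions are distinct and hence disjoint.
\end{proof}

\begin{theorem}\label{thm:delta}
Every connected graph $G$ satisfies $\delta(G)=w(\Omega(G))$.
\end{theorem}

\begin{proof}
Take a base as in Lemma~\ref{lem:weight}\,(i). The corresponding choices $(N(C),C)$ distinguish every end from every other, so $\delta(G)\leq w(\Omega(G))$.

Conversely, put $\kappa:=\delta(G)$ and let the choices $(X_i,C_i)$ with $i<\kappa$ distinguish every two ends, in at least one of the two orders. We show that Theorem~\ref{thm:weight}\,(iii) fails for $\Psi=\Omega(G)$ and $\lambda=\kappa^+$. The sets $X_i$ are dispersed, so by Theorem~\ref{main:dispersed} there is no end-rooted $\kappa^+$-crowded minor.

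Suppose that $X$ is finite and that at least $\kappa^+$ components of $G-X$ contain a ray. At most $\kappa$ of them meet some $X_i$ or equal some~$C_i$. Among the others there are two, $D$ and $D'$, with the same neighbourhood~$Y$. If $Y\not\subseteq X_i$, then $D$ and $D'$ lie in the same component of $G-X_i$. If $Y\subseteq X_i$, then both are components of $G-X_i$ other than~$C_i$. So no choice distinguishes an end living in $D$ from an end living in $D'$, or vice versa, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:global}]
Combine Theorem~\ref{thm:delta} with Theorem~\ref{thm:weight} and Lemma~\ref{lem:star} for $\Psi=\Omega(G)$.
\end{proof}

\section{Crowded minors for sets of vertices}\label{sec:vertices}

\noindent In this last section we derive the counterpart of our main result for vertex sets. Following~\cite{LP}, call a minor \emph{$U$-rooted} if each of its branch sets meets the vertex set~$U$.

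\begin{theorem}\label{thm:vertices}
Let $U$ be a set of vertices of a connected graph $G$, and let $\kappa$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item $U$ is a union of at most $\kappa$ dispersed sets.
\item $G$ has no $U$-rooted crowded minor of order greater than $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Obtain $G'$ from $G$ by attaching a new ray $R_u$ at every $u\in U$, and let $\Psi$ be the set of the ends of these rays. A subset of $V(G)$ is dispersed in $G$ if and only if it is dispersed in~$G'$. By Lemma~\ref{lem:glue}, applied to the regions $R_u-u$, assertion~(i) holds if and only if $\Psi\subseteq\partial A$ for some $\kappa$-dispersed set $A$ of~$G'$. By Theorem~\ref{thm:main} for $\overline\Psi$, it remains to show that $G$ has a $U$-rooted $\mu$-crowded minor if and only if $G'$ has a $\Psi$-rooted one.

Given a $U$-rooted minor of $G$, add to each branch set the rays attached to it. This gives a $\Psi$-rooted minor of~$G'$. Conversely, let $H$ be a $\Psi$-rooted $\mu$-crowded minor of~$G'$. Each branch set includes a tail of some~$R_u$. So either it contains $u$, or it is a tail of $R_u-u$, in which case it has degree at most one in~$H$. By Fodor's lemma, the vertices of $H$ that have a smaller neighbour of degree one form a non-stationary set. Hence deleting the branch sets of the second kind leaves a $\mu$-crowded graph. The remaining branch sets intersect $V(G)$ in connected sets that meet $U$, and all edges between them are edges of~$G$. They therefore define a $U$-rooted $\mu$-crowded minor of~$G$.
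\end{proof}

Crowded graphs do not have countable colouring number. So for $\kappa=\aleph_0$, Theorems~\ref{thm:vertices} and~\ref{thm:jung} show that $U$ lies in a normal tree whenever all $U$-rooted minors have countable colouring number. This is the hard direction of the theorem of Lorenz and Pitz~\cite{LP}, and for $U=V(G)$ that of Pitz's theorem~\cite{PitzHalin}.

\end{document}
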